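\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\CAR}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}

\title{The first Baire class of $B(\ell_2)$ is not Grothendieck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Banach space $E$, let $E_w$ be the space of weak$^*$ limits in $E^{**}$ of sequences from $E$. Gonz\'alez and Kania asked whether $E_w$ must be a Grothendieck space when $E$ is one. We show that this fails for $E=B(\ell_2)$. In fact, for every C$^*$-algebra $A$ which is not of type~I, both $A_w$ and $A_w/A$ contain complemented copies of $\ell_1$. Thus Dashiell's theorem on bounded Baire-one functions does not extend to any of these algebras. We then determine exactly when $A_w$ is Grothendieck for von Neumann algebras, for simple C$^*$-algebras, and for the C$^*$-algebras of countable discrete groups.
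\end{abstract}

\maketitle

This note concerns the first Baire class of a Banach space, and its behaviour when the space is a noncommutative C$^*$-algebra. We begin with the two notions involved.

Recall that a Banach space $E$ is \emph{Grothendieck} if the weak$^*$ convergent sequences of $E^*$ converge weakly. The basic nonreflexive example is $\ell_\infty$ \cite{Grothendieck}, and Pfitzner \cite{Pfitzner} proved that every von Neumann algebra has this property.

The \emph{first Baire class} of $E$ is the space
$$E_w=\{z\in E^{**}: z\text{ is the weak}^*\text{ limit of a sequence in }E\},$$
with the norm of $E^{**}$. It is a closed subspace of $E^{**}$ by a theorem of McWilliams \cite{McWilliams}. It equals $E$ when $E$ is weakly sequentially complete, and it equals $E^{**}$ when $E^*$ is separable.

Problem 12 in the survey of Gonz\'alez and Kania \cite{GK} asks for a characterization of the spaces $E$ for which $E_w$ is Grothendieck, and poses the following specific question: \emph{Is $E_w$ Grothendieck when so is $E$?} Theorem \ref{BH} answers this question in the negative, with $E=B(\ell_2)$.

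There were good reasons to expect the opposite answer for this space. For $K$ compact, $C(K)_w$ is the space $B_1(K)$ of bounded Baire-one functions on $K$. Dashiell \cite{Dashiell} proved that $B_1(K)$ is always Grothendieck, whether or not $C(K)$ is. Other theorems on Grothendieck spaces do survive the passage to operator algebras: besides Pfitzner's theorem, there is the recent work of Gao, Huang and Xu \cite{GHX} on noncommutative Marcinkiewicz spaces. Moreover, $B(\ell_2)_w$ lies between $B(\ell_2)$ and $B(\ell_2)^{**}$, and both of these are Grothendieck.

Nevertheless, Theorem \ref{Main} shows that $A_w$ has a complemented copy of $\ell_1$ for every C$^*$-algebra $A$ which is not of type~I. From this we obtain the characterization requested in Problem 12 for von Neumann algebras (Theorem \ref{vN}), for simple C$^*$-algebras, and for the C$^*$-algebras of countable discrete groups. We do not obtain a characterization valid for all Banach spaces.

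Earlier work on Baire classes of Banach spaces is surveyed in \cite{AGR}. For noncommutative C$^*$-algebras, the closest result we know is due to Ludv\'ik and Spurn\'y \cite{LS}. They showed that the two natural definitions of the second Baire class disagree for the CAR algebra. That algebra is also the source of our examples, although the property studied here is different.

\section{Preliminaries}

Scalars are complex, and compact spaces are Hausdorff. Neither the Grothendieck property nor the space $E_w$ is affected by passing to the underlying real space, so our examples also serve for real scalars. We write $\omega$ for the set of natural numbers, $[n]=\{0,\dots,n\}$, and $\Delta=2^\omega$ for the Cantor set.

A Banach space is Grothendieck exactly when all operators from it into $c_0$ are weakly compact. The property passes to quotients, and $\ell_1$ does not have it; see \cite{GK}. If $T:E\to F$ is an operator, then $T^{**}$ maps $E_w$ into $F_w$. Hence isomorphic spaces have isomorphic first Baire classes, and $E_w$ is canonically a subspace of $F_w$ when $E$ is a subspace of $F$.

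The first part of the next theorem is from \cite{Dashiell}; see also \cite[Proposition 4.1.10]{GK}. The other two parts are from \cite{Pfitzner}.

\begin{theorem}\label{Known}\leavevmode
\begin{enumerate}
\item For every compact space $K$, the space $C(K)_w=B_1(K)$ is Grothendieck.
\item Every von Neumann algebra is Grothendieck.
\item An operator on a C$^*$-algebra which is not weakly compact is an isomorphism on some copy of $c_0$. In particular, $\ell_1$ is not a quotient of a C$^*$-algebra.
\end{enumerate}
\end{theorem}

\begin{defi}
A C$^*$-algebra is of \emph{type I} if the image of each of its irreducible representations contains the compact operators.
\end{defi}

We use the term only in this sense, also for von Neumann algebras. The \emph{CAR algebra} $\CAR$ is the tensor product of countably infinitely many copies of $M_2$. The following theorem is due to Glimm \cite{Glimm} and, without separability, to Sakai \cite{Sakai}; see also \cite[Chapter 6]{Pedersen}.

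\begin{theorem}\label{GlimmSakai}
A C$^*$-algebra fails to be of type I if and only if one of its C$^*$-subalgebras admits a $*$-homomorphism onto $\CAR$.
\end{theorem}

Let $\tau$ be the tracial state of $\CAR$, which is the product of the normalized traces of the factors. Let $L_2$ be the completion of $\CAR$ in the norm $\norm{h}_2=\tau(h^*h)^{1/2}$. The weak closure $\cR$ of $\CAR$, acting on $L_2$ by left multiplication, is the hyperfinite II$_1$ factor. The trace extends to $\cR$, and we regard $\cR$ as a subspace of $L_2$.

The algebra $\cR$ is \emph{injective}; see \cite{BO}. We need only the following consequence: if $B$ is a C$^*$-subalgebra of $A$, then every $*$-homomorphism $B\to\cR$ extends to a linear contraction $A\to\cR$.

We will also use \emph{Baire's theorem}: a pointwise limit of a sequence of continuous maps from a nonempty compact space into $\mathbb C^n$ has a point of continuity.

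The two remaining facts are standard, and we include their short proofs. The first is an elementary Hilbert space version of the generic continuity studied by Namioka \cite{Namioka}.

\begin{lemma}\label{Hilbert}
Let $g$ be a bounded, weakly continuous map from a nonempty topological space $U$ into a Hilbert space, and let $\eta>0$. There are an open set $U'\subseteq U$ and $p_0\in U'$ such that $\norm{g(p)-g(p_0)}<\eta$ for all $p\in U'$.
\end{lemma}

\begin{proof}
Let $r=\sup_{p\in U}\norm{g(p)}^2$, and choose $p_0$ with $\norm{g(p_0)}^2>r-\eta^2/2$. The set
$$U'=\{p\in U:\operatorname{Re}\langle g(p),g(p_0)\rangle>r-\eta^2/2\}$$
is open and contains $p_0$. On it, $\norm{g(p)-g(p_0)}^2<2r-2(r-\eta^2/2)=\eta^2$.
\end{proof}

\begin{lemma}\label{Lifting}
Let $\rho:B\to D$ be a surjective $*$-homomorphism between separable C$^*$-algebras. Every weakly Cauchy sequence $(f_k)_{k\in\omega}$ in the unit ball of $D$ is the image of a weakly Cauchy sequence in the unit ball of $B$.
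\end{lemma}

\begin{proof}
Let $(u_k)_{k\in\omega}$ be an increasing approximate unit of positive contractions for $\ker\rho$. Its supremum in $B^{**}$ is a central projection $p$, and $px=x$ for $x\in\ker\rho$. Choose $c_k$ in the unit ball of $B$ with $\rho(c_k)=f_k$, and put $b_k=(1-u_k)c_k$. Then $\norm{b_k}\leq1$ and $\rho(b_k)=f_k$.

Let $\phi$ be a state of $B$, extended normally to $B^{**}$. The functional $b\mapsto\phi((1-p)b)$ vanishes on $\ker\rho$, so it equals $\theta\circ\rho$ for some $\theta\in D^*$. Thus
$$\phi(b_k)=\theta(f_k)+\phi((p-u_k)c_k).$$
The first term converges. By the Cauchy--Schwarz inequality, the second has modulus at most $\phi(p-u_k)^{1/2}$, which tends to $0$. Since the states span $B^*$, the sequence $(b_k)_{k\in\omega}$ is weakly Cauchy.
\end{proof}

\section{Algebras not of type I}

Our projection onto $\ell_1$ comes from Riesz products $\prod_m(1\pm s_m)$, as in the theory of Sidon sets \cite[Section 5.7]{Rudin}. We will arrange that, along a suitable ultrafilter, Baire-one elements vanish on all the terms of degree at least two in these products, although they can detect the terms of degree one. The next definition lists what is needed. A \emph{symmetry} is a self-adjoint unitary.

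\begin{defi}\label{System}
A \emph{Riesz system} consists of symmetries $s_{j,m}\in\CAR$ for $m\leq j<\omega$, a set $\cD\subseteq\CAR$ of positive elements of trace one, a sequence $(d_j)_{j\in\omega}$ in $\cD$, and distinct points $(x_j)_{j\in\omega}$ of $\Delta$, with the properties below. Here
$$w_{j,F}=\prod_{m\in F}s_{j,m}\quad\text{for }F\subseteq[j],\qquad w_{j,\varnothing}=1.$$
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item For each $j$, the elements $d_j,s_{j,0},\dots,s_{j,j}$ commute with each other.
\item The elements $w_{j,F}$, for $j\in\omega$ and $\varnothing\neq F\subseteq[j]$, are orthonormal in $L_2$ and satisfy $\tau(d_jw_{j,F})=0$.
\item If $m\leq i<j$, then $s_{i,m}s_{j,m}=-s_{j,m}s_{i,m}$.
\item If $F\subseteq[j]$ and $\abs F\geq2$, then $d_j(1+w_{j,F})\in\cD$.
\item For each $d\in\cD$, the set $\{x_j:d_j=d\}$ is dense in $\Delta$.
\end{enumerate}
\end{defi}

We build one by adapting the Jordan--Wigner construction of anticommuting matrices \cite{JW}.

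\begin{lemma}\label{Existence}
There is a Riesz system.
\end{lemma}

\begin{proof}
Index the tensor factors of $\CAR$ by the pairs $(j,m)$ with $m\leq j<\omega$. Let $X_{j,m}$ and $Z_{j,m}$ be the copies of
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$
in the factor $(j,m)$. These two symmetries anticommute, while elements of different factors commute. Let $\CAR_j$ be the unital algebra generated by the factors $(i,l)$ with $i<j$.

Fix a sequence of pairs $(n_j,O_j)$, with $n_j\in\omega$ and $O_j$ a nonempty clopen subset of $\Delta$, in which every such pair occurs infinitely often. Choose distinct points $x_j\in O_j$.

We construct $\cD$ as a list $h_0,h_1,\dots$, starting with $h_0=1$ and appending finitely many terms at each stage. Every term listed before stage $j$ will be a positive element of $\CAR_j$ of trace one, given as a product
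\begin{equation}\label{Product}
\prod_{i\in I}(1+w_{i,F_i}),\qquad I\subseteq\{i:i<j\},\quad F_i\subseteq[i],\quad\abs{F_i}\geq2.
\end{equation}

At stage $j$, let $d_j=h_{n_j}$ if this term has already been listed, and let $d_j=1$ otherwise. Write $d_j$ in the form \eqref{Product}. For $m\leq j$ and $i<j$, define $G_{m,i}\subseteq[i]$ as follows:
\begin{itemize}
\item if $m>i$, let $G_{m,i}=\varnothing$;
\item if $i\in I$ and $m\in F_i$, choose $m'\in F_i\setminus\{m\}$ and let $G_{m,i}=\{m,m'\}$;
\item in all other cases, let $G_{m,i}=\{m\}$.
\end{itemize}
The second case uses $\abs{F_i}\geq2$. We have $m\in G_{m,i}$ whenever $m\leq i$, and $\abs{G_{m,i}\cap F_i}$ is even whenever $i\in I$. Put
$$s_{j,m}=Z_{j,m}\prod_{i<j}\ \prod_{l\in G_{m,i}}X_{i,l}.$$
For fixed $j$, these are commuting symmetries in $\CAR_{j+1}$.

Let $l\leq i<j$. Among the factors of $s_{j,m}$ and $s_{i,l}$, the only pair which can fail to commute is $X_{i,l},Z_{i,l}$. So $s_{j,m}$ anticommutes with $s_{i,l}$ if $l\in G_{m,i}$, and commutes with it otherwise. This gives (R3). It also shows that $s_{j,m}$ commutes with $w_{i,F_i}$ for each $i\in I$, hence with $d_j$. This gives (R1).

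If $\varnothing\neq F\subseteq[j]$, then $w_{j,F}$ is the product of $\prod_{m\in F}Z_{j,m}$ and an element of $\CAR_j$. Since $\tau$ is a product state,
$$\tau(hw_{j,F})=0\qquad\text{for all }h\in\CAR_j.$$
Applying this with $h=d_j$, with $h=w_{i,F'}$ for $i<j$, and with $h=1$, and noting that $w_{j,F}w_{j,F'}=w_{j,F\triangle F'}$, we get (R2).

Finish the stage by appending all the elements $d_j(1+w_{j,F})$ with $F\subseteq[j]$ and $\abs F\geq2$. They are positive by (R1), have trace one by (R2), and have the form required at stage $j+1$. Thus (R4) holds.

Finally, given a term $h_n$ and a nonempty clopen set $O$, there is a stage $j$ after the listing of $h_n$ with $(n_j,O_j)=(n,O)$. Then $d_j=h_n$ and $x_j\in O$, which proves (R5).
\end{proof}

From now on a Riesz system is fixed. Condition (R3) supplies the Baire-one elements that we need.

\begin{lemma}\label{Cauchy}
For every $m\in\omega$ there is a weakly Cauchy sequence $(f_{m,k})_{k\in\omega}$ in the unit ball of $C(\Delta,\CAR)$ such that $f_{m,k}(x_j)=s_{j,m}$ whenever $m\leq j\leq k$.
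\end{lemma}

\begin{proof}
By (R3), for finitely many real coefficients $\lambda_j$ we have
$$\Big(\sum_j\lambda_js_{j,m}\Big)^2=\Big(\sum_j\lambda_j^2\Big)1,\qquad\text{so}\qquad\Big\|\sum_j\lambda_js_{j,m}\Big\|=\Big(\sum_j\lambda_j^2\Big)^{1/2}.$$
Hence $(\theta(s_{j,m}))_{j\geq m}$ is square summable for every $\theta\in\CAR^*$. In particular, $(s_{j,m})_{j\geq m}$ is weakly null in $\CAR$.

For each $k$, choose pairwise disjoint clopen sets $V_{j,k}\ni x_j$, $j\leq k$, of diameter at most $2^{-k}$. Let
$$f_{m,k}=\sum_{m\leq j\leq k}\chi_{V_{j,k}}s_{j,m}.$$
Then $\norm{f_{m,k}}\leq1$, and $f_{m,k}$ takes the required values.

Fix $x\in\Delta$. If $x=x_j$ for some $j\geq m$, then $(f_{m,k}(x))_{k\in\omega}$ is eventually constant. Otherwise, for each $j\geq m$ the point $x$ lies in $V_{j,k}$ for only finitely many $k$. So each $f_{m,k}(x)$ is either $0$ or some $s_{j,m}$, and each $j$ occurs finitely often. In this case $f_{m,k}(x)\to0$ weakly.

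Give the dual ball $B_{\CAR^*}$ its weak$^*$ topology, and embed $C(\Delta,\CAR)$ isometrically in $C(\Delta\times B_{\CAR^*})$ by sending $f$ to the function $(x,\theta)\mapsto\theta(f(x))$. The image of $(f_{m,k})_{k\in\omega}$ is bounded and pointwise convergent. It is therefore weakly Cauchy, by dominated convergence.
\end{proof}

Next we extend the point evaluations of $C(\Delta,\CAR)$ to an arbitrary algebra not of type~I. To keep them continuous in the point, we replace $\Delta$ by an irreducible preimage, a device going back to Gleason \cite{Gleason}.

\begin{lemma}\label{Field}
Let $A$ be a C$^*$-algebra which is not of type I. There are a separable C$^*$-subalgebra $B\subseteq A$, a surjective $*$-homomorphism $\rho:B\to C(\Delta,\CAR)$, a compact space $K$, a continuous surjection $\pi:K\to\Delta$, and linear contractions $\Phi_q:A\to\cR$ for $q\in K$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
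\item every nonempty open subset of $K$ contains $\pi^{-1}(O)$ for some nonempty open set $O\subseteq\Delta$;
\item for every $a\in A$, the map $q\mapsto\Phi_q(a)$ is weak$^*$ continuous;
\item $\Phi_q(b)=\rho(b)(\pi(q))$ for all $b\in B$ and $q\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal subalgebra of $\CAR$ is isomorphic to $C(\Delta)$. So $C(\Delta,\CAR)=C(\Delta)\otimes\CAR$ embeds as a C$^*$-subalgebra in $\CAR\otimes\CAR\cong\CAR$. By Theorem \ref{GlimmSakai}, a C$^*$-subalgebra of $A$ maps onto $\CAR$. Lift a countable dense subset of the copy of $C(\Delta,\CAR)$, and let $B$ be the C$^*$-algebra generated by the lifts. This gives $B$ and $\rho$.

For each $n\in\omega$, use the injectivity of $\cR$ to extend the $*$-homomorphism $b\mapsto\rho(b)(x_n)$ to a linear contraction $\Phi_n:A\to\cR$. For $q\in\beta\omega$ and $a\in A$, put
$$\pi(q)=\lim_{n\to q}x_n,\qquad\Phi_q(a)=\text{weak}^*\text{-}\lim_{n\to q}\Phi_n(a).$$
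Then (b) and (c) hold on $\beta\omega$. The map $\pi$ is continuous, and it is onto because the points $x_n$ are dense.

By compactness and Zorn's lemma, there is a minimal closed set $K\subseteq\beta\omega$ with $\pi(K)=\Delta$. Restrict $\pi$ to $K$. If $U\subseteq K$ is nonempty and open, then $O=\Delta\setminus\pi(K\setminus U)$ is open, and it is nonempty by minimality. Since $\pi^{-1}(O)\subseteq U$, we have (a).
\end{proof}

We can now prove the main theorem. Below, $(e_m)_{m\in\omega}$ is the unit vector basis of $\ell_1$.

\begin{theorem}\label{Main}
Let $A$ be a C$^*$-algebra which is not of type I. There are operators $J:\ell_1\to A_w$ and $P:A_w\to\ell_1$ such that
$$\norm J\leq1,\qquad\norm P\leq2,\qquad PJ=\mathrm{id}_{\ell_1},\qquad P|_A=0.$$
Consequently, $A_w$ and $A_w/A$ contain complemented copies of $\ell_1$, and neither is Grothendieck.
\end{theorem}

\begin{proof}
Take the objects given by Lemma \ref{Field}, and choose $q_j\in K$ with $\pi(q_j)=x_j$. For $h\in\CAR$ and $q\in K$, define $\phi_{h,q}\in A^*$ by
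$$\phi_{h,q}(a)=\tau(h\,\Phi_q(a)).$$
This functional depends linearly on $h$, and $\norm{\phi_{h,q}}\leq\tau(\abs h)$. Let $\Sigma$ be the weak$^*$ closure of
$$\{\phi_{d,q}:d\in\cD,\ q\in K\}.$$
It is a nonempty weak$^*$ compact subset of the unit ball of $A^*$. For $F\subseteq[j]$, write
$$\psi_{j,F}=\phi_{d_jw_{j,F},\,q_j}.$$
These functionals have norm at most one, and $\psi_{j,\varnothing}\in\Sigma$. By (R4),
\begin{equation}\label{InSigma}
\psi_{j,\varnothing}+\psi_{j,F}\in\Sigma\qquad\text{whenever }F\subseteq[j]\text{ and }\abs F\geq2.
\end{equation}

\smallskip

\textbf{Claim 1.} Let $W$ be a nonempty relatively open subset of $\Sigma$, let $S\subseteq A$ be finite, and let $n\geq1$. There is $j\geq n$ such that:
\begin{enumerate}[(i)]
\item $\abs{\psi_{j,F}(a)}<1/n$ for all $a\in S$ and all nonempty $F\subseteq[n]$;
\item $\psi_{j,\varnothing}\in W$, and $\psi_{j,\varnothing}+\psi_{j,F}\in W$ for all $F\subseteq[n]$ with $\abs F\geq2$.
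\end{enumerate}

\smallskip

Choose $d\in\cD$ and $q\in K$ with $\phi_{d,q}\in W$. After enlarging $S$, we can find $0<\eta<1/(2n)$ such that
\begin{equation}\label{Nbhd}
\{\phi\in\Sigma:\abs{\phi(a)-\phi_{d,q}(a)}<3\eta\text{ for all }a\in S\}\subseteq W.
\end{equation}
By (b), the set
$$U=\{p\in K:\abs{\phi_{d,p}(a)-\phi_{d,q}(a)}<\eta\text{ for all }a\in S\}$$
is an open neighbourhood of $q$. Also by (b), the map $p\mapsto(\Phi_p(a)d)_{a\in S}$ is weakly continuous from $U$ into the Hilbert space $\bigoplus_{a\in S}L_2$, and it is bounded. Lemma \ref{Hilbert} gives an open set $U'\subseteq U$ and $p_0\in U'$ such that
$$\norm{\Phi_p(a)d-\Phi_{p_0}(a)d}_2<\eta\qquad(p\in U',\ a\in S).$$

By (a), there is a nonempty open set $O\subseteq\Delta$ with $\pi^{-1}(O)\subseteq U'$. By (R5), and since $\Delta$ has no isolated points, there are infinitely many $j\geq n$ with $d_j=d$ and $x_j\in O$. For these $j$ we have $q_j\in U'$. So for $a\in S$ and $\varnothing\neq F\subseteq[n]$,
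$$\abs{\psi_{j,F}(a)}=\abs{\tau\big(w_{j,F}\,\Phi_{q_j}(a)d\big)}\leq\eta+\abs{\tau\big(w_{j,F}\,\Phi_{p_0}(a)d\big)}.$$
The last term tends to $0$ as $j\to\infty$, by (R2) and Bessel's inequality. There are only finitely many pairs $(a,F)$, so one of these $j$ satisfies $\abs{\psi_{j,F}(a)}<2\eta$ for all of them. This gives (i).

Since $q_j\in U$ and $d_j=d$, we also have $\abs{\psi_{j,\varnothing}(a)-\phi_{d,q}(a)}<\eta$ for $a\in S$. Now (ii) follows from \eqref{InSigma} and \eqref{Nbhd}, and Claim 1 is proved.

\smallskip

For a fixed finite set $F\subseteq\omega$, the functional $\psi_{j,F}$ is defined for all large $j$. So limits in $j$ along a free ultrafilter make sense.

\smallskip

\textbf{Claim 2.} There is a free ultrafilter $\cU$ on $\omega$ such that the linear functionals
$$c_F(z)=\lim_{j\to\cU}z(\psi_{j,F})\qquad(z\in A_w)$$
vanish on $A$ when $\abs F=1$, and vanish on all of $A_w$ when $\abs F\geq2$.

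\smallskip

For finite sets $S\subseteq A$ and $T\subseteq A_w$, and for $n\geq1$, let $N(S,T,n)$ be the set of all $j\geq n$ such that
\begin{align*}
\abs{\psi_{j,\{m\}}(a)}&<1/n&&(a\in S,\ m\leq n),\\
\abs{z(\psi_{j,F})}&<1/n&&(z\in T,\ F\subseteq[n],\ \abs F\geq2).
\end{align*}
We check that this set is nonempty. The map $\phi\mapsto(z(\phi))_{z\in T}$ is a pointwise limit of a sequence of continuous maps on $\Sigma$. By Baire's theorem, there is a nonempty relatively open set $W\subseteq\Sigma$ such that $\abs{z(\phi)-z(\phi')}<1/n$ for all $z\in T$ and $\phi,\phi'\in W$. Let $j$ be given by Claim 1. By (ii), each $\psi_{j,F}$ with $F\subseteq[n]$ and $\abs F\geq2$ is a difference of two members of $W$. Together with (i), this shows that $j\in N(S,T,n)$.

The sets $N(S,T,n)$ decrease as $S$, $T$ and $n$ increase, so they form a filter base. Any ultrafilter containing them is free and satisfies Claim 2.

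\smallskip

\textbf{Claim 3.} For every $z\in A_w$, $\sum_{m\in\omega}\abs{c_{\{m\}}(z)}\leq2\norm z$.

\smallskip

Fix $n\in\omega$ and signs $\sigma_0,\dots,\sigma_n\in\{-1,1\}$, and put $\sigma_F=\prod_{m\in F}\sigma_m$. For $j\geq n$, the Riesz product
$$d_j\prod_{m\leq n}(1+\sigma_ms_{j,m})=\sum_{F\subseteq[n]}\sigma_F\,d_jw_{j,F}$$
is positive by (R1) and has trace one by (R2). Therefore $\big\|\sum_{F\subseteq[n]}\sigma_F\psi_{j,F}\big\|\leq1$. Apply $z$ and pass to the limit along $\cU$. By Claim 2, the terms with $\abs F\geq2$ disappear, and we obtain
$$\Big|c_\varnothing(z)+\sum_{m\leq n}\sigma_mc_{\{m\}}(z)\Big|\leq\norm z.$$
The same holds with all signs reversed, so $\big|\sum_{m\leq n}\sigma_mc_{\{m\}}(z)\big|\leq\norm z$. Choosing the signs first according to the real parts of the numbers $c_{\{m\}}(z)$, and then according to their imaginary parts, proves Claim 3.

\smallskip

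Thus $Pz=(c_{\{m\}}(z))_{m\in\omega}$ defines an operator $P:A_w\to\ell_1$ with $\norm P\leq2$. By Claim 2, $P$ vanishes on $A$.

It remains to construct $J$. By Lemmas \ref{Cauchy} and \ref{Lifting}, for each $m$ there is a weakly Cauchy sequence $(b_{m,k})_{k\in\omega}$ in the unit ball of $B$ with $\rho(b_{m,k})=f_{m,k}$. Let $z_m\in A_w$ be its weak$^*$ limit, so that $\norm{z_m}\leq1$. If $l,m\leq j$, then (c) gives
$$z_m(\psi_{j,\{l\}})=\lim_{k\to\infty}\tau\big(d_js_{j,l}f_{m,k}(x_j)\big)=\tau(d_js_{j,l}s_{j,m}).$$
This number is $1$ if $l=m$, and it is $0$ otherwise by (R2). Hence $Pz_m=e_m$. Since $A_w$ is complete, $Je_m=z_m$ defines a contraction $J:\ell_1\to A_w$, and $PJ=\mathrm{id}_{\ell_1}$.

So the identity of $\ell_1$ factors through $A_w$. As $P|_A=0$, it also factors through $A_w/A$. Both spaces therefore contain complemented copies of $\ell_1$.
\end{proof}

The question of Gonz\'alez and Kania is now answered.

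\begin{theorem}\label{BH}
Let $E=B(\ell_2)$. Then $E$ and $E^{**}$ are Grothendieck spaces, but $E_w$ is not.
\end{theorem}

\begin{proof}
Both $E$ and $E^{**}$ are von Neumann algebras, so they are Grothendieck by Theorem \ref{Known}. The separable algebra $\CAR$ has a faithful representation on $\ell_2$. Hence $E$ is not of type~I, and Theorem \ref{Main} applies.
\end{proof}

When $A$ is commutative, $A_w$ is again a C$^*$-algebra. Theorems \ref{Main} and \ref{Known}(3) show that outside type~I this fails even up to linear isomorphism.

\begin{corollary}\label{NotQuotient}
If $A$ is a C$^*$-algebra which is not of type I, then no C$^*$-algebra admits a bounded linear surjection onto $A_w$.
\end{corollary}

\section{Von Neumann algebras and other classes}

In several natural classes of C$^*$-algebras, the members of type~I are completely known. For these classes Theorem \ref{Main} leads to a characterization. The positive half comes from the following consequence of the theorems of Dashiell and Pfitzner.

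\begin{proposition}\label{Positive}
Let $A$ be a C$^*$-algebra. Each of the following conditions implies that $A_w$ is Grothendieck.
\begin{enumerate}
\item $A$ is isomorphic, as a Banach space, to $C(K)$ for some compact space $K$.
\item Every separable C$^*$-subalgebra of $A$ has separable dual.
\end{enumerate}
\end{proposition}

\begin{proof}
Under (1), $A_w$ is isomorphic to $B_1(K)$, and Theorem \ref{Known}(1) applies.

Assume (2). Let $T:A_w\to c_0$ be an operator, and let $(z_n)_{n\in\omega}$ be a bounded sequence in $A_w$. There is a separable C$^*$-subalgebra $B\subseteq A$ such that $z_n\in B_w$ for all $n$. Since $B^*$ is separable, $B_w=B^{**}$. This is a von Neumann algebra, so $T|_{B_w}$ is weakly compact by Theorem \ref{Known}(2). Hence $(Tz_n)_{n\in\omega}$ has a weakly convergent subsequence. By the Eberlein--\v Smulian theorem, $T$ is weakly compact.
\end{proof}

We will use the fact that C$^*$-algebras of type~I are nuclear. We also need Wassermann's theorem \cite{Wassermann} that a von Neumann algebra which is nuclear as a C$^*$-algebra is a finite direct sum of matrix algebras over abelian von Neumann algebras. Both facts can be found in \cite[Chapter 2]{BO}.

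\begin{theorem}\label{vN}
For a von Neumann algebra $M$, the following are equivalent:
\begin{enumerate}
\item $M_w$ is Grothendieck.
\item $M_w/M$ is Grothendieck.
\item $M_w$ has no complemented copy of $\ell_1$.
\item $M_w$ is isomorphic, as a Banach space, to a C$^*$-algebra.
\item $M$ is a finite direct sum of algebras $M_n(N)$, with $n$ finite and $N$ an abelian von Neumann algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
If (5) holds, then $M$ is isomorphic as a Banach space to some $C(K)$. So $M_w$ is isomorphic to the C$^*$-algebra $B_1(K)$, which is Grothendieck. This gives (1) and (4), and (1) implies (2) and (3).

If (5) fails, then $M$ is not nuclear, so it is not of type~I. By Theorem \ref{Main}, conditions (1), (2) and (3) fail. By Corollary \ref{NotQuotient}, so does (4).
\end{proof}

\begin{corollary}
Let $A$ be a simple C$^*$-algebra. Then $A_w$ is Grothendieck if and only if $A$ is $*$-isomorphic to the algebra $\mathcal K(H)$ of compact operators on a Hilbert space $H$.
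\end{corollary}

\begin{proof}
If $A_w$ is Grothendieck, then $A$ is of type~I by Theorem \ref{Main}. An irreducible representation of $A$ on $H$ is faithful, and its image contains $\mathcal K(H)$ as an ideal. By simplicity, the image is $\mathcal K(H)$.

Conversely, a separable subalgebra of $\mathcal K(H)$ is contained in $\mathcal K(H_0)$ for some separable $H_0\subseteq H$, so it has separable dual. Apply Proposition \ref{Positive}(2).
\end{proof}

For the last result, recall Thoma's theorem \cite{Thoma}: for a countable discrete group $G$, the algebra $C^*(G)$ is of type~I exactly when $G$ has an abelian subgroup of finite index. Recall also that $G$ is amenable if and only if $C^*_r(G)$ is nuclear, and that in this case $C^*(G)=C^*_r(G)$; see \cite[Section 2.6]{BO}.

\begin{corollary}
Let $G$ be a countable discrete group, and let $A$ be $C^*(G)$ or $C^*_r(G)$. Then $A_w$ is Grothendieck if and only if $G$ has an abelian subgroup of finite index.
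\end{corollary}

\begin{proof}
If $A_w$ is Grothendieck, then $A$ is of type~I, and so is its quotient $C^*_r(G)$. Hence $G$ is amenable and $A=C^*(G)$. Thoma's theorem gives the required subgroup.

Conversely, let $N$ be an abelian subgroup of finite index, with left coset representatives $g_1,\dots,g_n$. Then $G$ is amenable, so $A=C^*_r(G)$. Let $\lambda$ be the left regular representation, and let $\mathbb E$ be the canonical conditional expectation of $A$ onto $C^*_r(N)\cong C(\widehat N)$. The operator $a\mapsto(\mathbb E(\lambda(g_i)^*a))_{i=1}^n$ is an isomorphism of $A$ onto $C(\widehat N)^n$, with inverse $(a_i)_{i=1}^n\mapsto\sum_i\lambda(g_i)a_i$. Apply Proposition \ref{Positive}(1).
\end{proof}

\section{Open Questions}

Theorem \ref{Main} reduces Problem 12 for C$^*$-algebras to the algebras of type~I, and Proposition \ref{Positive} covers only some of these. This leaves the following question.

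\begin{enumerate}
\item Is $A_w$ Grothendieck for every C$^*$-algebra $A$ of type~I? In particular, is this so for $A=C(\Delta,\mathcal K(\ell_2))$?
\end{enumerate}

\noindent
Dashiell's theorem holds for Baire functions of every positive class, and it is proved by lattice methods. Our argument uses both anticommutation and the points of continuity of Baire-one functions, which suggests two more questions.

\begin{enumerate}[resume]
\item If $A$ is not of type~I, can one of the higher countable Baire classes of $A$, obtained by iterating weak$^*$ sequential limits in $A^{**}$, be Grothendieck?
\item Is $E_w$ Grothendieck for every Grothendieck Banach lattice $E$?
\end{enumerate}

\end{document}
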